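# A Short Route to the Primitive Ideals of the Quantized Hyperalgebra of Rank 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U_\zeta$ be Lusztig's divided power algebra for $\mathfrak{sl}_2$ at a root of unity of odd order. We give a short proof of the theorem of Chin and Krop which factorizes every simple $U_\zeta$-module and determines the primitive ideals. The proof consists in writing down one homomorphism onto a product of matrix algebras over $U(\mathfrak{sl}_2)$ and observing that its kernel is nilpotent. We then give direct proofs of their results on the center, the blocks and the cofinite ideals.

## §0 Introduction

Lusztig [Lu 1, 2, 3] attached to a semisimple Lie algebra and a root of unity a quantum algebra with divided powers. He factorized its finite-dimensional simple modules in the manner of Steinberg.

Let $\Bbbk$ be a field of characteristic zero containing a primitive root of unity $\zeta$ of odd order $\ell\ge3$. Let $U_\zeta$ be Lusztig's algebra for $\mathfrak g=\mathfrak{sl}_2$ over $\Bbbk$, taken modulo $K^\ell-1$. Let $\mathbf u$ be its subalgebra generated by $E,F,K$, and let $U$ be the enveloping algebra of $\mathfrak g$.

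Our object is the main result of Chin and Krop [CK 1, Theorem 2]. It extends Lusztig's factorization to all simple $U_\zeta$-modules and gives a formula for the primitive ideals. Their proof first establishes $U_\zeta=\mathbf u\#U$, using the kernel of the Frobenius map and theorems of Schneider and Doi–Takeuchi. It then shows that the radical $N$ of $\mathbf u$ is stable under $U$ and that $U$ acts trivially on $\mathbf u/N$. The companion paper [CK 2] treats all ranks by means of crossed products. The short argument of [AM, Theorem 3.1] is given for integral highest weight modules.

The isomorphism $U_\zeta/NU_\zeta\simeq\mathbf u/N\otimes U$ and its use are due to Chin and Krop. We reach it without the steps just listed. The coproduct and the Frobenius map give a homomorphism $U_\zeta\to\mathbf u/N\otimes U$ at the outset, and a spanning set shows that its kernel is $NU_\zeta$. A kernel is a two-sided ideal, and this alone makes $NU_\zeta$ nilpotent. We need no theory of Hopf extensions, no presentation of the diagonal subalgebra, and no copy of $\mathfrak{sl}_2$ inside $U_\zeta$.

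The statement in the arXiv version of [CK 1] needs two corrections. Exactly $\ell$ prime ideals fail to be primitive. Also, highest weights must be allowed to lie in the algebraic closure $\bar\Bbbk$. We prove the corrected statement for every $\Bbbk$, and Remark 1 shows that both changes are forced.

Sections 1 and 2 contain the whole proof of the main theorem. Section 3 recovers the smash product, the center and the blocks, and Section 4 recovers the cofinite ideals. No result of [CK 1] or [CK 2] is used.

We write $e,h,f$ for the standard basis of $\mathfrak g$. We put $c=4fe+(h+1)^2$, so that $Z(U)=\Bbbk[c]$. The symbol $[K;a,t]$ denotes the specialization at $q=\zeta$ of
$$\prod_{s=1}^t\frac{Kq^{a-s+1}-K^{-1}q^{-a+s-1}}{q^s-q^{-s}}.$$
It lies in $\Bbbk[K]$ when $t<\ell$. We set
$$X=E^{(\ell)},\qquad Y=F^{(\ell)},\qquad H=[X,Y],\qquad T=[K;0,\ell].$$
We use three standard facts.

**(A)** ([Lu 1, 2]) The algebra $U_\zeta$ is generated by $\mathbf u,X,Y$, and $E^\ell=F^\ell=0$. The element $X$ commutes with $E,K$, and $Y$ commutes with $F,K$. Moreover
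$$E^{(m)}F^{(n)}=\sum_{0\le t\le \min(m,n)}F^{(n-t)}[K;2t-m-n,t]E^{(m-t)},\tag{0-1}$$
$$[K;a,t]X=X[K;a+2\ell,t],\qquad [K;a,t]Y=Y[K;a-2\ell,t],\tag{0-2}$$
$$[K;a+1,t]=\zeta^t[K;a,t]+\zeta^{t-a-1}K^{-1}[K;a,t-1].\tag{0-3}$$
The last identity is the $q$-Pascal rule.

**(B)** ([Lu 3]) The Frobenius map $\mathrm{Fr}:U_\zeta\to U$ is a Hopf algebra map with $E,F\mapsto0$, $K\mapsto1$, $X\mapsto e$ and $Y\mapsto f$. By the coproduct formulas for divided powers, the algebra map $\rho=(1\otimes\mathrm{Fr})\Delta$ satisfies
$$\rho(x)=x\otimes1\quad(x\in\mathbf u),\qquad\rho(X)=X\otimes1+1\otimes e,\qquad\rho(Y)=Y\otimes1+1\otimes f.$$

**(C)** ([NG], [Du], [Di]) Over an algebraically closed field of characteristic zero, every nonzero prime ideal of $U(\mathfrak{sl}_2)$ is the annihilator of a simple highest weight module. Over any field of characteristic zero, $c$ acts algebraically on each simple module [Qu], so the zero ideal is not primitive.

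## §1 $U_\zeta$ Modulo a Nilpotent Ideal

For $0\le r<\ell$ let $L(r)$ be the usual $U_\zeta$-module with basis $v_0,\dots,v_r$. The elements $X$ and $Y$ act on it by zero, and
$$Kv_i=\zeta^{r-2i}v_i,\qquad Ev_i=[r-i+1]v_{i-1},\qquad Fv_i=[i+1]v_{i+1},$$
where $v_{-1}=v_{r+1}=0$. It is absolutely simple over $\mathbf u$, because the eigenvalues of $K$ are distinct and $E,F$ connect consecutive $v_i$.

As is well known, there are no other simple $\mathbf u$-modules. Indeed, a simple module is generated by a vector $v$ with $Ev=0$ and $Kv=\zeta^rv$ for some $r$. The universal module with such a generator is spanned by the $F^iv$, $i<\ell$, which belong to distinct eigenvalues of $K$. It therefore has just one simple quotient, namely $L(r)$.

Let $\pi_r$ be the representation on $L(r)$. By Wedderburn's theorem,
$$\pi=(\pi_r):\mathbf u\longrightarrow R:=\prod_{r=0}^{\ell-1}\operatorname{End}L(r)$$
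is surjective, and its kernel is the nilpotent radical $N$ of the finite-dimensional algebra $\mathbf u$.

Define a *linear* map $\gamma:U\to U_\zeta$ on the PBW basis by $\gamma(f^ih^je^k)=Y^iH^jX^k$.

**Lemma 1.** $U_\zeta=\mathbf u\,\gamma(U)$.

*Proof.* Formula (0-1) gives
$$[X,F]=[K;1,1]E^{(\ell-1)},\qquad[E,Y]=F^{(\ell-1)}[K;1,1],\qquad H=T+w,\tag{1-1}$$
where $w\in\mathbf uE$. Hence $\operatorname{ad}X$, $\operatorname{ad}Y$ and $\operatorname{ad}H$ preserve $\mathbf u$. By (0-3), $[K;a,\ell]-T\in\Bbbk[K]$ for every integer $a$. So (0-2) gives
$$[T,X]\in\Bbbk[K]X,\qquad[T,Y]\in\Bbbk[K]Y.\tag{1-2}$$

Let $G_n$ be the left $\mathbf u$-span of the words of length at most $n$ in $Y,H,X$. Since these letters normalize $\mathbf u$, we have $G_mG_n\subset G_{m+n}$, and so $\bigcup G_n=U_\zeta$. By (1-1) and (1-2), the commutator of any two letters lies in $G_1$. Thus a word of length $n$ can be put in order modulo $G_{n-1}$, and induction on $n$ finishes the proof. $\square$

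Consider the algebra maps $\varphi_r=(\pi_r\otimes\mathrm{Fr})\Delta$, and put
$$\varphi=(\varphi_r):U_\zeta\longrightarrow R\otimes U.$$

**Theorem 1.** *The map $\varphi$ is surjective, and its kernel is the nilpotent ideal $NU_\zeta$.*

*Proof.* Since $X$ and $Y$ kill each $L(r)$, (B) gives $\varphi(X)=1\otimes e$ and $\varphi(Y)=1\otimes f$. Hence $\varphi(H)=1\otimes h$, and
$$\varphi(x\gamma(y))=\pi(x)\otimes y\qquad(x\in\mathbf u,\ y\in U).\tag{1-3}$$
So $\varphi$ is surjective. By Lemma 1 and (1-3), its kernel is $N\gamma(U)=NU_\zeta$.

The kernel is a two-sided ideal containing $N$, so $U_\zeta N\subset NU_\zeta$. Therefore $(NU_\zeta)^n\subset N^nU_\zeta$, which is zero for large $n$. $\square$

## §2 Simple Modules and Primitive Ideals

Let $0\le r<\ell$ and $\alpha\in\Bbbk$. We write $L(r,\alpha)$ for a simple $U_\zeta$-module containing a vector $v\ne0$ with
$$Ev=Xv=0,\qquad Kv=\zeta^rv,\qquad Tv=\alpha v.\tag{2-1}$$
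Its existence and uniqueness will come out of the proof. We write $\bar L(\alpha)$ for the simple $U$-module of highest weight $\alpha$. For $\alpha\in\bar\Bbbk$, we form both modules over $\Bbbk(\alpha)$ and then restrict scalars to $\Bbbk$. Put
$$P(r,\alpha)=\operatorname{ann}_{U_\zeta}L(r,\alpha),\qquad\bar P(\alpha)=\operatorname{ann}_U\bar L(\alpha),\qquad\mathfrak p(r)=\operatorname{ann}_{\mathbf u}L(r).$$
The pullback of a $U$-module $S$ along $\mathrm{Fr}$ is denoted by $S^{\mathrm{Fr}}$.

**Theorem 2.** (i) *The prime ideals of $U_\zeta$ are the primitive ideals together with the $\ell$ ideals $\mathfrak p(r)U_\zeta$. The latter are not primitive.*

(ii) *The primitive ideals are the $P(r,\alpha)$ with $0\le r<\ell$ and $\alpha\in\bar\Bbbk$, and*
$$P(r,\alpha)=\mathfrak p(r)\gamma(U)+\mathbf u\,\gamma(\bar P(\alpha)).$$

(iii) *The simple $U_\zeta$-modules are the $L(r)\otimes S^{\mathrm{Fr}}$ with $S$ a simple $U$-module. The module determines $r$ and the isomorphism class of $S$. Moreover $L(r,\alpha)\simeq L(r)\otimes\bar L(\alpha)^{\mathrm{Fr}}$.*

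The map $\gamma$ is the embedding by which [CK 1] identifies $U$ with a subalgebra of $U_\zeta$. We check this in §3, but it is not needed here. We first remove the assumption on the field from (C).

**Lemma 2.** *Each $\bar L(\alpha)$, $\alpha\in\bar\Bbbk$, is simple over $U$. Every nonzero prime ideal of $U$ is some $\bar P(\alpha)$.*

*Proof.* A nonzero $U$-submodule of $\bar L(\alpha)$ meets the highest weight space. That space is a copy of $\Bbbk(\alpha)$, hence is simple over $\Bbbk[h]$, and it generates the module.

Given a nonzero prime $J$, choose an ideal $J'$ of $\bar\Bbbk\otimes U$ maximal subject to $J'\cap U=J$. Then $J'$ is a nonzero prime. By (C) it is the annihilator of a simple module of some highest weight $\alpha$, and so $J=\bar P(\alpha)$. $\square$

*Proof of Theorem 2.* A nilpotent ideal lies in every prime ideal and kills every simple module. By Theorem 1, the primes and simple modules of $U_\zeta$ are therefore those of the matrix algebras $\operatorname{End}L(r)\otimes U$, pulled back along the $\varphi_r$. The primes of such an algebra are the $\operatorname{End}L(r)\otimes J$ with $J$ prime in $U$. Its simple modules are the $L(r)\otimes S$ with $S$ simple and unique up to isomorphism. The annihilator of $L(r)\otimes S$ is $\operatorname{End}L(r)\otimes\operatorname{ann}_US$.

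By the definition of $\varphi_r$, the pullback of $L(r)\otimes S$ is $L(r)\otimes S^{\mathrm{Fr}}$. This proves the first two assertions of (iii).

For the last one we may work over $\Bbbk(\alpha)$. A vector of $L(s)\otimes S^{\mathrm{Fr}}$ killed by $E$ has the form $v=v_0\otimes y$. Since $H-T\in\mathbf uE$, we have
$$Kv=\zeta^sv,\qquad Xv=v_0\otimes ey,\qquad Tv=Hv=v_0\otimes hy.$$
So (2-1) has a nonzero solution in this simple module exactly when $s=r$ and $S\simeq\bar L(\alpha)$.

Finally, Lemma 1 and (1-3) give
$$\varphi_r^{-1}(\operatorname{End}L(r)\otimes J)=\mathfrak p(r)\gamma(U)+\mathbf u\,\gamma(J).$$
As $r$ varies and $J$ runs over the primes of $U$, these are the primes of $U_\zeta$. If $J\neq 0$, then $J=\bar P(\alpha)$ by Lemma 2, and we get the primitive ideal $P(r,\alpha)$. If $J=0$, which is prime because $U$ is a domain, we get $\mathfrak p(r)U_\zeta$. This ideal is not primitive, by (C). This proves (i) and (ii). $\square$

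**Remark 1.** Part (i) exhibits the exceptions to the assertion that every prime is primitive. Now suppose that $(\alpha+1)^2$ is a nonsquare in $\Bbbk$. The element $c$ acts on $\bar L(\beta)$ by $(\beta+1)^2$, so $P(r,\alpha)$ differs from every $P(s,\beta)$ with $\beta\in\Bbbk$. Thus $\bar\Bbbk$ cannot be replaced by $\Bbbk$ in (ii).

## §3 The Smash Product and the Center

From here on we use two more standard facts. The $F^aK^iE^b$ with $0\le a,i,b<\ell$ form a basis of $\mathbf u$ [Lu 2]. The Casimir element
$$C=FE+\frac{\zeta K+\zeta^{-1}K^{-1}}{(\zeta-\zeta^{-1})^2}$$
is central in $\mathbf u$.

Put $\kappa_j=(\zeta^{j+1}+\zeta^{-j-1})/(\zeta-\zeta^{-1})^2$. If $Kx=\zeta^jx$, then $FEx=(C-\kappa_j)x$ and $EFx=(C-\kappa_{j-2})x$. By induction,
$$F^aE^ax=\prod_{i=0}^{a-1}(C-\kappa_{j+2i})\,x,\qquad E^aF^ax=\prod_{i=1}^{a}(C-\kappa_{j-2i})\,x.\tag{3-1}$$

The centralizer $\mathbf u_0$ of $K$ in $\mathbf u$ has basis $F^aK^iE^a$, so (3-1) gives $\mathbf u_0=\Bbbk[K,C]$. By (1-1), $[X,FE]=[X,F]E=0$ and $[Y,FE]=F[Y,E]=0$. Hence *$\mathbf u_0$ commutes with $X$ and $Y$*.

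**Proposition 1.** *The map $\gamma$ is an algebra map, and $x\otimes y\mapsto x\gamma(y)$ is an isomorphism $\mathbf u\#U\to U_\zeta$. Here $\mathfrak g$ acts on $\mathbf u$ by commutators.*

*Proof.* The element $w$ of (1-1) lies in $\mathbf u_0$. So, as in [CK 1], $[H,X]=[T,X]$. By (1-2) this equals $g(K)X$ for a polynomial $g$. Applying $\varphi_r$ gives $2\otimes e=\pi_r(g(K))\otimes e$. Thus $g(\zeta^r)=2$ for all $r$, that is, $g(K)=2$. In the same way $[H,Y]=-2Y$, so $\gamma$ is an algebra map.

The multiplication map is surjective by Lemma 1. If $y$ is a PBW monomial, then (B) shows that $\rho(x\gamma(y))$ equals $x\otimes y$ plus terms of lower degree in the second factor. Hence the map is also injective. $\square$

We now identify $U$ with $\gamma(U)$. Let
$$A=\{x\in Z(\mathbf u)\mid xL(r)=0\text{ for all }r\ne\ell-1\}.$$

**Theorem 3.** $Z(U_\zeta)=Z(\mathbf u)\oplus Ac\oplus Ac^2\oplus\cdots$.

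*Proof.* Since $Z(\mathbf u)\subset\mathbf u_0$, it is central in $U_\zeta$. We claim that for $x\in Z(\mathbf u)$,
$$x[\mathfrak g,\mathbf u]=0\iff x\in A.\tag{3-2}$$
By the Leibniz rule and the Jacobi identity, the left side amounts to $x[X,F]=0=[E,Y]x$. Write $x=\sum F^ag_a(K)E^a$, so that $x$ acts on $L(r)$ by $g_0(\zeta^r)$. By (1-1),
$$x[X,F]=[K;1,1]\,g_0(K)E^{(\ell-1)},\qquad[E,Y]x=F^{(\ell-1)}g_0(K)[K;1,1].$$
These vanish exactly when $[r+1]\,g_0(\zeta^r)=0$ for all $r$. This proves (3-2).

Let $x\in A$. By (3-2) and induction on the degree of $v$, we have $xvy=xyv$ for all $v\in U$ and $y\in\mathbf u$. So $xc^n$ commutes with $\mathbf u$. It also commutes with $U$, and hence is central.

Conversely, let $z$ be central. We begin as in [CK 1]. Commutation with $K$ puts $z$ in $\mathbf u_0\otimes U$. Commutation with $U$ then gives $z=\sum_{i\le n}x_ic^i$ with $x_i\in\mathbf u_0$.

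Filter $U_\zeta$ by the degree in $U$, so that the associated graded algebra is $\mathbf u\otimes S(\mathfrak g)$. Let $y\in\mathbf u$. The part of $[z,y]=0$ of degree $2n$ gives $[x_n,y]=0$, so $x_n\in Z(\mathbf u)$. If $n\ge1$, the part of degree $2n-1$ then reads
$$n\,x_n\bigl(4[f,y]\otimes e+4[e,y]\otimes f+2[h,y]\otimes h\bigr)(4fe+h^2)^{n-1}=0.$$
Thus $x_n[\mathfrak g,\mathbf u]=0$, and $x_n\in A$ by (3-2). Subtract $x_nc^n$ from $z$ and use induction on $n$. $\square$

**Corollary.** *The blocks of $U_\zeta$ are the $\epsilon U_\zeta$, where $\epsilon$ is a block idempotent of $\mathbf u$. Suppose $\epsilon L(\ell-1)=0$, and let $\mathfrak r$ be the maximal ideal of $Z(\epsilon\mathbf u)$. Then*
$$Z(\epsilon U_\zeta)=\Bbbk\epsilon\oplus(\mathfrak r\otimes\Bbbk[c]).$$

*Proof.* The idempotents of the polynomial ring $Z(\mathbf u)[c]$ lie in $Z(\mathbf u)$, which gives the first assertion. If $\epsilon L(\ell-1)=0$, then $\epsilon A$ consists of the elements of $Z(\epsilon\mathbf u)$ that kill all simple modules. So $\epsilon A=\mathfrak r$. Also $Z(\epsilon\mathbf u)=\Bbbk\epsilon\oplus\mathfrak r$, since the $L(r)$ are absolutely simple. $\square$

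It is known that $\dim\mathfrak r=2$ and that the remaining block of $\mathbf u$ is $\operatorname{End}L(\ell-1)$ (see [Ke], [Su]). By Theorem 3, the corresponding block of $U_\zeta$ has center $\Bbbk[c]$.

## §4 Cofinite Ideals

In this section all modules are finite-dimensional. By Theorem 2, the simple ones are the $L(\lambda)$ with $\lambda=(r,n)$ and $n$ a nonnegative integer. Put $\mathfrak m_\lambda=\operatorname{ann}L(\lambda)$. A module is *local* if it has a unique maximal submodule. The following statement covers Theorems 6 and 7 of [CK 1].

**Theorem 4.** *Each $L(\lambda)$ has a finite-dimensional injective hull $I(\lambda)$, which is local. Let $M$ run over the local submodules of the $I(\lambda)$.*

(i) *The lattice of cofinite ideals of $U_\zeta$ is distributive. Each cofinite ideal is, in exactly one way, an irredundant intersection of ideals $\operatorname{ann}M$.*

(ii) *If a composition series of $M$ has factors $L(\lambda_1),\dots,L(\lambda_t)$ from the top down, then $\operatorname{ann}M=\mathfrak m_{\lambda_t}\cdots\mathfrak m_{\lambda_1}$.*

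We shall read the theorem off the basic algebra of the module category. This is a zigzag algebra, as is known (cf. [Ch], [AT]). We derive its description from §3.

Put $r'=\ell-2-r$ for $r\ne\ell-1$. Note that $\kappa_i=\kappa_j$ exactly when $i\equiv j$ or $i+j\equiv-2$ modulo $\ell$. Taking $a=\ell$ in (3-1) gives $\prod_{j\bmod\ell}(C-\kappa_j)=0$. Since $\dim\mathbf u_0=\ell^2$, this relation and $K^\ell=1$ define $\mathbf u_0$.

Let $p_r\in\mathbf u_0$ be the idempotent that projects onto the eigenvalue $\zeta^r$ of $K$ and the generalized eigenvalue $\kappa_r$ of $C$. Write $\delta=C-\kappa_r$. Then $p_r\mathbf up_r=\mathbf u_0p_r$. This algebra has basis $p_r,\delta p_r$ with $\delta^2p_r=0$ if $r\neq\ell-1$, and it equals $\Bbbk p_r$ if $r=\ell-1$.

Since $C$ is central, $p_s\mathbf up_r=0$ and $p_rL(s)=0$ unless $s\in\{r,r'\}$. The element $K$ has no eigenvalue $\zeta^r$ on $L(r')$. Hence $p_rL(s)=0$ for $s\ne r$, while $p_rL(r)=\Bbbk v_0$.

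**Lemma 3.** *For $r\ne\ell-1$, the $\mathfrak g$-module $V_r=p_{r'}\mathbf up_r$ is isomorphic to $\bar L(1)$ and is killed by $\delta$. Multiplication gives a nondegenerate pairing $V_{r'}\times V_r\to\Bbbk\delta p_r$.*

*Proof.* Put $a_r=E^{r'+1}p_r$ and $b_r=F^{r+1}p_r$. The basis of $\mathbf u$ shows that $V_r=\mathbf u_0a_r+b_r\mathbf u_0$. Since $E^\ell=F^\ell=0$, we have $a_{r'}a_r=b_{r'}b_r=0$.

By (3-1), both $b_{r'}a_r$ and $a_{r'}b_r$ are nonzero multiples of $\delta p_r$, because exactly one factor in each product equals $\delta$. Hence $\delta a_r$ is a multiple of $a_ra_{r'}b_r=0$, and likewise $\delta b_r=0$. So $a_r,b_r$ form a basis of $V_r$, and the pairing is nondegenerate.

It remains to see that $\mathfrak g$ acts nontrivially. Expand $[X,F^{(r+1)}]p_r$ by (0-1). A term with $1\le t\le r$ is a multiple of $F^sE^sa_r$, where $s=r+1-t\geq1$. It vanishes by (3-1), since $\delta a_r=0$. The last term is
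$$[K;r+1-\ell,r+1]\,E^{(r'+1)}p_r=\begin{bmatrix}-1\\ r+1\end{bmatrix}E^{(r'+1)}p_r=\pm E^{(r'+1)}p_r\ne0.\qquad\square$$

Since $p_r$ commutes with $U$, we can define, for $\lambda=(r,n)$,
$$Q(\lambda)=U_\zeta p_r\otimes_U\bar L(n)\simeq\mathbf up_r\otimes\bar L(n).$$
Then $\operatorname{Hom}(Q(\lambda),M)=\operatorname{Hom}_U(\bar L(n),p_rM)$. This functor is exact by Weyl's theorem. It is one-dimensional on $L(\lambda)$ and zero on the other simple modules. So $Q(\lambda)$ is the projective cover of $L(\lambda)$.

Let $B=\bigoplus_{\lambda,\mu}\operatorname{Hom}(Q(\lambda),Q(\mu))$, with multiplication opposite to composition. Call $(r,n)$ and $(r',n\pm1)$ *adjacent*.

**Lemma 4.** *The algebra $B$ has a basis consisting of:*

- *the idempotents $1_\lambda$;*
- *one arrow in $1_\mu B1_\lambda$ for each ordered pair of adjacent weights;*
- *a loop $\delta_\lambda\in1_\lambda B1_\lambda$ for each $\lambda=(r,n)$ with $r\ne\ell-1$.*

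*The product of an arrow with its reverse is a nonzero multiple of a loop. All other products of arrows and loops vanish.*

*Proof.* We have
$$\operatorname{Hom}(Q(s,m),Q(r,n))=\operatorname{Hom}_U(\bar L(m),\,p_s\mathbf up_r\otimes\bar L(n)).$$
Lemma 3 and the Clebsch–Gordan rule give the basis and the vanishing products.

The composite of two arrows $Q(r,n)\to Q(r',m)\to Q(r,n)$ corresponds to a sequence of $U$-maps
$$\bar L(n)\to V_{r'}\otimes\bar L(m)\to V_{r'}\otimes V_r\otimes\bar L(n)\to\Bbbk\delta p_r\otimes\bar L(n).$$
The first map is nonzero. The composite of the other two is nonzero because the pairing is nondegenerate. Since $\bar L(n)$ occurs exactly once in the semisimple module $V_{r'}\otimes\bar L(m)$, the whole composite is nonzero. $\square$

*Proof of Theorem 4.* By Morita theory, $M\mapsto\bigoplus\operatorname{Hom}(Q(\lambda),M)$ is an equivalence onto the finite-dimensional unital $B$-modules. It induces a bijection of cofinite ideals that respects inclusions, annihilators and products. Indeed, the modules killed by $\operatorname{ann}M$ are the subquotients of finite sums of copies of $M$. The modules killed by $IJ$ are those having a submodule killed by $I$ with quotient killed by $J$. (The product $IJ$ is cofinite because $U_\zeta$ is finitely generated.) So we may work in $B$.

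(i) Each $1_\mu B1_\lambda$ has dimension at most one or is the local algebra $\Bbbk1_\lambda\oplus\Bbbk\delta_\lambda$. Hence every ideal is spanned by basis elements (a classical argument, cf. [Ja]). Order the basis by $b\le b'$ if $b'\in BbB$. This order is generated by
$$1_\lambda,\,1_\mu\ <\ \text{either arrow between }\lambda\text{ and }\mu\ <\ \delta_\lambda,\,\delta_\mu.$$
Send an ideal to the set of basis elements outside it. This identifies the cofinite ideals with the finite lower sets, and it turns intersections into unions. Finite lower sets form a distributive lattice. Each of them is uniquely an irredundant union of principal sets ${\downarrow}b=\{b'\mid b'\le b\}$, with $b$ running over its maximal elements.

If $r=\ell-1$, then $B1_\lambda=\Bbbk1_\lambda$ is simple and injective, and its annihilator corresponds to ${\downarrow}1_\lambda$. Otherwise, taking the coefficient of $\delta_\lambda$ in a product pairs $1_\lambda B$ perfectly with $B1_\lambda$. So $B1_\lambda\simeq(1_\lambda B)^*$ is injective, with socle $\Bbbk\delta_\lambda$. In both cases $I(\lambda)=Q(\lambda)$.

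A local submodule of $B1_\lambda$ is generated by an element of some $1_\mu B1_\lambda$. By Lemma 4, the possibilities for $r\ne\ell-1$ are as follows.

| $M$ | factors from the top | basis elements not killing $M$ |
|---|---|---|
| $\Bbbk\delta_\lambda$ | $\lambda$ | ${\downarrow}1_\lambda$ |
| $Bb$, for an arrow $b\in1_\mu B1_\lambda$ | $\mu,\lambda$ | ${\downarrow}(\text{the reverse of }b)$ |
| $B1_\lambda$ | $\lambda$, its one or two neighbors, $\lambda$ | ${\downarrow}\delta_\lambda$ |

Every principal lower set occurs exactly once, which proves (i).

(ii) The ideal $\mathfrak m_\lambda$ is spanned by the basis elements other than $1_\lambda$. Clearly $\mathfrak m=\mathfrak m_{\lambda_t}\cdots\mathfrak m_{\lambda_1}$ kills $M$.

Conversely, let $b=1_\mu b1_\nu$ be a basis element that kills $M$. If $\mu$ or $\nu$ is not among the $\lambda_i$, then its idempotent lies in $\mathfrak m$, and so does $b$. Otherwise $b$ is not an idempotent, since it kills $M$. Let $i$ be least with $\lambda_i=\nu$. If $\mu=\lambda_j$ for some $j>i$, the table shows that $b$ does not kill $M$. So there is no such $j$, and
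$$b=\underbrace{1_\mu\cdots1_\mu}_{t-i}\;b\;\underbrace{1_\nu\cdots1_\nu}_{i-1}\in\mathfrak m.\qquad\square$$

**Remark 2.** The modules in the middle row of the table are the nonsplit extensions of two simple modules. These are the nonsimple Weyl modules and their duals.

Lemma 4 also shows that, for $r\neq\ell-1$, the module $\mathbf up_r=Q(r,0)$ has factors $L(r),L(r',1),L(r)$. As a $U$-module it is therefore $\bar L(0)^{2(r+1)}\oplus\bar L(1)^{r'+1}$. This is the decomposition of [CK 1, Theorem 3], where the second exponent should read $r'+1$, as a dimension count confirms.
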